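\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\lv}{\mathbf{l}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Th}{\Theta}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Oa}{\mathcal{O}_{adm}}
\newcommand{\GD}{\widehat{G}}
\newcommand{\GfD}{\widehat{G_f}}
\newcommand{\ot}{\otimes}
\newcommand{\iB}[2]{(#1\mid #2)}
\newcommand{\hB}[2]{\langle #1,\,#2\rangle}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}\,}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Proof}{\noindent{\bf Proof: }}
\newcommand{\End}{\hspace*{\fill}$\square$\par\medskip}
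\newcommand{\Head}[1]{\medskip\noindent{\bf #1}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}
\title{The finiteness theorem for covariants and the fibre functors of a Kac-Moody group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let a symmetrizable Kac-Moody group act on a commutative algebra, which is a sum of integrable highest weight modules. We show that the algebra of highest weight vectors is finitely generated, if the algebra is generated by a submodule of finite length whose square has finite length. For connected graded algebras this condition is also necessary, and it is equivalent to the ascending chain condition for invariant ideals. This extends the finiteness theorems of Hilbert and Had\v{z}iev to all symmetrizable types. It applies to every orbit closure in an integrable highest weight module.

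We use this theorem to determine all fibre functors of the category of admissible modules of the category $\mathcal O$ over an algebraically closed field. Up to isomorphism they correspond to the conjugacy classes of idempotents of the monoid completion of the Kac-Moody group. Exactly one of them is faithful.
\end{abstract}

\section*{Introduction}

The admissible modules of the category $\mathcal O$ of a symmetrizable Kac-Moody group $G$ form a semisimple tensor category $\Oa$. Its simple objects are the highest weight modules $L(\La)$, $\La\in P^+$. V. Kac and D. Peterson used these modules to start the algebraic geometry of $G$. They described the orbit of a highest weight vector by quadratic equations \cite{KP1}, introduced the algebra of strongly regular functions \cite{KP2}, proved the unitarity of $L(\La)$ \cite{KP3}, and began a geometric invariant theory \cite{KP4}. Recently this category appeared in the geometric Satake equivalence of A. Bouthier and E. Vasserot \cite{BV}.

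C. Mokler applied a Tannaka-Krein reconstruction to the forgetful functor of $\Oa$. He obtained a monoid $\GD$ with unit group $G$ by using restricted duals \cite{M1}, and a bigger monoid $\GfD$ by using full duals \cite{M3}. The conjugacy classes of idempotents of $\GD$ are represented by projections $e(R(\Th))$, which belong to faces $R(\Th)$ of the Tits cone. In \cite{M2} he determined the closures of the Bruhat cells of $\GD$. There he also expressed the expectation that $\GD$, rather than $G$, is the right object for extending classical invariant theory, and he pointed out that the usual theorems of algebraic geometry are not available in this setting.

For a connected reductive group with maximal unipotent subgroup $U$ the following two theorems are basic. The first goes back to P. Gordan and D. Hilbert, and is due in general to D. Had\v{z}iev \cite{Ha}, compare also \cite{Gr}: If $\A$ is a finitely generated commutative algebra with a rational action, then the algebra of covariants $\A^U$ is finitely generated. The second is due to N. Saavedra Rivano \cite{Sa}, compare also \cite{DM}: Over an algebraically closed field all fibre functors of the category of representations are isomorphic. Therefore the reconstructed group does not depend on a choice.

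\medskip
In this article we extend both theorems to every symmetrizable Kac-Moody group over a field of characteristic zero.

The first theorem can not hold literally, because $S^2L(\La)$ may have infinitely many irreducible components. In Section \ref{SF} we show that this obstruction in degree two is the only one. If $\A$ is generated by a submodule $V$, such that $V$ and $V\cdot V$ have finite length, then $\A^U$ is finitely generated. For a connected graded algebra we get in Theorem \ref{F2} the equivalences
\[
 \mbox{such a $V$ exists}\iff \A^U \mbox{ is finitely generated}\iff \A \mbox{ is $G$-noetherian}.
\]
The algebra need not be reduced, and the highest weights may lie on the boundary of the Tits cone. In particular every orbit closure in $L(\La)$ has finitely generated covariants, and its ideal is generated in bounded degree.

In Section \ref{ST} we derive the second theorem. Every fibre functor of $\Oa$ is isomorphic to exactly one of the functors $W\mapsto e(R(\Th))W$, Theorem \ref{T2}. Thus the monoid $\GfD$ is an invariant of the tensor category alone, and its idempotents account for all fibre functors.

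\medskip
The classical proofs of both theorems use the duals of the representations, the first by applying the Reynolds operator to $\A\ot\F[G/U]$, the second by rigidity. These tools are missing here, since the dual of $L(\La)$ is in general not in $\Oa$.

Our main aid is a limit argument. The hypothesis in degree two says that the Casimir operator is bounded on any two factors of a symmetric tensor. If there are infinitely many generators, this bound allows us to pass to a limit of them by the quantum de Finetti theorem of E. St\o rmer \cite{St}, and R. Hudson and G. Moody \cite{HM}. We use this theorem in the same way as it is used for mean field limits, compare \cite{LNR}. The limit is a probability measure on vectors of a Hilbert space, whose moments are dominant. A contradiction is then obtained from a theorem of Kempf-Ness type, which we prove in Section \ref{SK}. For reductive groups such a theorem is contained in \cite{KN}, \cite{GS}. The idea to study the decomposition of a tensor power $x^{\ot k}$ by limit theorems of probability is taken from M. Keyl and R. Werner \cite{KW}, and C. Franks and M. Walter \cite{FW}. Our method gives no bound for the degrees of the generators.

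\tableofcontents

\section{Preliminaries}

This section fixes the notation and states the results which we quote. For Kac-Moody algebras we refer to \cite{K}, for the groups and monoids to \cite{M1}, \cite{M2}. The ground field $\F$ has characteristic zero. The letters $C$, $\eps$ denote positive constants, which may change from line to line, and which do not depend on the number of tensor factors.

\Head{Kac-Moody algebras:}
Let $(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, $I$ finite, with a simply connected minimal free realization. We have the Kac-Moody algebra $\g=\n^-\oplus\h\oplus\n^+$ with generators $e_i$, $f_i$, simple roots $\al_i$, and simple coroots $h_i$. Denote by $P$ the weight lattice, by $P^+$ the dominant weights, and by $Q_0^+$ the monoid generated by the simple roots. Write $\la\leq\mu$ for $\mu-\la\in Q_0^+$. Fix $\rho\in P$ with $\rho(h_i)=1$, $i\in I$, and a norm $|\;\;|$ on $\h_\R^*$. The invariant form $\iB{\;}{\;}$ is rational on $P$, and $\iB{\al_i}{\al_i}>0$. Thus $\iB{\la}{\ga}\geq0$ for $\la\in P^+$, $\ga\in Q_0^+$.

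For $J\subseteq I$ let $F_J$ be the set of $\la\in\h_\R^*$, which vanish on $h_j$, $j\in J$, and are positive on $h_i$, $i\notin J$. Let $\g_J$ be generated by $e_j,f_j$, $j\in J$, and set $\lv_J:=\g_J+\h$. Let $\uu_J^\pm$ be the sum of the root spaces of $\n^\pm$ not contained in $\lv_J$. Denote by $J^0$ the union of the connected components of $J$ of finite type, and set $J^\infty:=J\setminus J^0$.

\Head{Modules:}
Let $G$ be the minimal Kac-Moody group, and $U$ the subgroup generated by the positive real root groups. By a {\it $G$-module} we always mean a direct sum of modules $L(\La)$, $\La\in P^+$. Its $G$-invariant and $\g$-invariant subspaces coincide, and they are direct summands. We have $W=W^U\oplus\n^-W$ for every $G$-module $W$. A {\it highest weight vector} is a nonzero weight vector of $W^U$. We fix highest weight vectors $v_\La\in L(\La)$. The $G$-modules contained in the category $\mathcal O$ form the tensor category $\Oa$. Their isotypic components have finite length. All these objects are defined over $\Q$.

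The annihilator of $v_\la$ in $U(\n^-)$ is the left ideal generated by $f_i^{\la(h_i)+1}$, $i\in I$, \cite{K}, Corollary 10.4. Therefore the $\n^-$-coinvariants of $L(\la)\ot W$ are given by $W/\sum_if_i^{\la(h_i)+1}W$. As in \cite{PRV} this gives for $W$ in $\Oa$ and $\la,\la+\nu\in P^+$ the first of the following statements. The second is its transpose.
\begin{itemize}
\item[(H1)] The morphisms $\Psi:L(\la)\ot W\to L(\la+\nu)$ correspond bijectively to the linear forms $\psi$ on $W_\nu$ vanishing on $W_\nu\cap\sum_if_i^{\la(h_i)+1}W$, by $\Psi(v_\la\ot y)=\psi(y)v_{\la+\nu}$, $y\in W_\nu$.
\item[(H2)] If $y\in W_\nu$ is nonzero and $e_i^{\la(h_i)+1}y=0$ for all $i$, then $L(\la)\ot W$ has a highest weight vector with component $v_\la\ot y$ in $v_\la\ot W$.
\end{itemize}

\Head{Casimir operators:}
For every positive root $\al$ choose dual bases $(e_{\al b})_b$ of $\g_\al$ and $(f_{\al b})_b$ of $\g_{-\al}$. Set $N:=\sum_{\al,b}f_{\al b}e_{\al b}$. By \cite{K}, Chapter 2,
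\begin{equation}\label{N}
 N \mbox{ acts on } L(\la)_\nu \mbox{ by }\; \tfrac12\iB{\la+\nu+2\rho}{\la-\nu}.
\end{equation}
The same holds for the irreducible highest weight modules of $\lv_J$, if the sum is restricted to the roots of $\lv_J$. On a tensor product of two modules of $\Oa$ there is the natural endomorphism $\Omega$, given on vectors $y$, $y'$ of weights $\nu$, $\nu'$ by
\[
 \Omega(y\ot y')=\iB{\nu}{\nu'}\,y\ot y'+\sum_{\al,b}\left(f_{\al b}y\ot e_{\al b}y'+e_{\al b}y\ot f_{\al b}y'\right).
\]
On a component of $L(\la)\ot L(\la')$ of highest weight $\mu=\la+\la'-\ga$ it acts by
\begin{equation}\label{Om}
 \iB{\la}{\la'}-\tfrac12\iB{\ga}{\la+\la'+\mu+2\rho}.
\end{equation}
Upper indices, as in $\xi^{(j)}$ or $\Omega^{(j,k)}$, indicate the tensor factors on which an operator acts.

\Head{The unitary structure:}
Let $\F=\C$. By \cite{KP3}, or \cite{K}, Theorem 11.7, every $L(\La)$ has a positive definite Hermitian form $\hB{\;}{\;}$, for which $\h_\R$ is self-adjoint and $f_i$ is adjoint to $e_i$. Furthermore the dual bases can be chosen such that $f_{\al b}$ is adjoint to $e_{\al b}$. We equip direct sums and tensor products with the induced forms. Different isotypic components are orthogonal. The Hilbert space completion $\overline V$ of a module $V$ of $\Oa$ is regarded as a subspace of the $\g$-module $\prod_\nu V_\nu$.

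\Head{Faces of the Tits cone and the monoids:}
A set $\Th\subseteq I$ is {\it special} if $\Th=\Th^\infty$. Set
\[
 \Th^\bot:=\{i\in I\mid a_{ij}=0 \mbox{ for } j\in\Th\},\qquad P^\Th:=\{\nu\in P\mid \nu(h_j)=0\mbox{ for } j\in\Th\}.
\]
The idempotent $e(R(\Th))\in\GD$ projects a $G$-module $W$ onto $W^\Th:=\bigoplus_{\nu\in P^\Th}W_\nu$. By \cite{K}, Theorem 4.3, there is an element $h_\Th=\sum_{j\in\Th}c_jh_j$ with positive integers $c_j$, such that $\al_i(h_\Th)\leq0$ for all $i\in I$. Equality is only possible for $i\in\Th\cup\Th^\bot$. By looking at the vectors $f_{i_1}\cdots f_{i_r}v_\La$ we find:
\begin{itemize}
\item[($\al$)] The eigenvalues of $h_\Th$ on $W$ are nonnegative integers, and its kernel is $W^\Th$. In particular $(W\ot W')^\Th=W^\Th\ot W'^{\,\Th}$.
\item[($\beta$)] If $\La\notin P^\Th$, then $L(\La)^\Th=0$. Otherwise $L(\La)^\Th$ is the irreducible $\lv_{\Th^\bot}$-module generated by $v_\La$. In particular $e_iW^\Th=0$ and $f_iW\cap W^\Th=0$ for $i\notin\Th^\bot$.
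\end{itemize}
By \cite{M3}, Section 4, the tensor endomorphisms of the forgetful functor of $\Oa$ form the monoid $\GfD$, which is generated by $\GD$ and the formal Kac-Moody group.

\Head{Mostow's decomposition} (\cite{Mo}){\bf :}
Let $K\exp(\mathbf p)$ be the Cartan decomposition of a connected complex semisimple group. Let $\mathbf e\subseteq\mathbf p$ be a real subspace with $[\mathbf e,[\mathbf e,\mathbf e]]\subseteq\mathbf e$, and let $\mathbf f$ be its orthogonal complement in $\mathbf p$ for the Killing form. Then the group equals $K\exp(\mathbf f)\exp(\mathbf e)$.

\Head{The quantum de Finetti theorem:}
Let $\mathcal H$ be a separable Hilbert space, and let symmetric unit vectors $m_n\in\mathcal H^{\ot n}$ be given for infinitely many $n$. Call this sequence {\it tight}, if for every $\eps>0$ there is an orthogonal projection $\Pi$ of finite rank with $\limsup_n\|(1-\Pi)^{(1)}m_n\|\leq\eps$. In this case there are a subsequence and a Borel probability measure $\pi$ on the unit sphere of $\mathcal H$, such that
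\begin{equation}\label{dF}
 \lim_n\,\hB{(B\ot1)m_n}{m_n}=\int\hB{Bx^{\ot k}}{x^{\ot k}}\,d\pi(x)
\end{equation}
for all $k$ and all bounded operators $B$ on $\mathcal H^{\ot k}$. Indeed, by tightness the $k$-particle density matrices of a subsequence converge in the trace norm for every $k$. The limits are symmetric and compatible with partial traces, and such a system is of the stated form by \cite{HM}, or \cite{LNR}, Theorem 2.1.

\section{A theorem of Kempf-Ness type\label{SK}}

In this section $\F=\C$, and $V$ is a $G$-module of finite length. Let $x=\sum_\nu x_\nu\in\overline V$ be a unit vector with
\begin{equation}\label{mom}
 \sum_\nu|\nu|^2\|x_\nu\|^2<\infty .
\end{equation}
By (\ref{N}) the sum $\sum_{\al,b}\|e_{\al b}x\|^2$ is finite. By the commutation relations we get $\xi x\in\overline V$ for every $\xi\in\g$.

\begin{Theorem}\label{K1}
Suppose that $\hB{\xi x}{x}=0$ for all $\xi\in\n^+$. Suppose that $\ell:=\sum_\nu\|x_\nu\|^2\,\nu$ is contained in $F_J$, where $J=J^0$. Then there exist $k\geq1$ and a highest weight vector $g\in V^{\ot k}$, whose weight vanishes on $h_j$ for all $j\in J$, such that $\hB{x^{\ot k}}{g}\neq0$.
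\end{Theorem}

We first treat the Lie algebra $\uu^+_J$, and afterwards the finite dimensional semisimple Lie algebra $\g_J$. For a module $W$ of $\Oa$ denote by $\pr$ the orthogonal projection onto the $\uu_J^+$-invariants, applied to every weight space. Its kernel is $\uu_J^-W$. It commutes with $\lv_J$ and with morphisms. Let $\mathbf p$ be the space of self-adjoint elements of $\g_J$.

\begin{Prop}\label{K2}
Under the assumptions of Theorem \ref{K1} we have $\pr(x^{\ot2k})\neq0$ for large $k$. If $\tau\in\mathbf p$ and $\tau x\neq0$, then for large $k$ this vector has a nonzero component for a negative eigenvalue of $\tau$.
\end{Prop}

\Proof
Fix $\tau\in\mathbf p$, where $\tau=0$ is allowed, and set $\sigma:=\|\tau x\|$. Define the {\it depth} of the weight space $L(\la)_{\la-\ga}$, $\ga=\sum_i\ga_i\al_i$, as $\sum_{i\notin J}\ga_i$. The part of depth zero is a finite dimensional irreducible $\lv_J$-module $E_\la$. The Lie algebra $\uu_J^-$ is generated by the finite dimensional $\lv_J$-module $\uu_1$, which is generated by $f_i$, $i\notin J$. Therefore:
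\begin{equation}\label{dep}
 \mbox{The part of depth $d$ of $L(\la)$ is a quotient of the $\lv_J$-module }\uu_1^{\ot d}\ot E_\la .
\end{equation}

{\bf (a)} We first find a component of $x^{\ot k}$ of bounded depth. Decompose $V^{\ot k}$ orthogonally according to the highest weight $\la$ for $\g$, the highest weight $\nu$ for $\lv_J$, and the eigenvalue $t$ of $\tau$. The squared norms of the components of $x^{\ot k}$ give a probability distribution on the triples $(\la,\nu,t)$. Let $d$ be the depth of $L(\la)_\nu$. For $\xi\in\n^++\g_J$ we have $\hB{\xi x}{x}=0$, and therefore
\begin{equation}\label{var}
 \|\xi x^{\ot k}\|^2=k\,\|\xi x\|^2 .
\end{equation}
In particular the Casimir element of $\g_J$ has expectation $O(k)$. This implies $\nu(h_j)/k\to0$ in probability for $j\in J$. If $z\in\h_\R$ is central in $\lv_J$, then $\nu(z)$ is distributed as a sum of $k$ independent copies of a variable with mean $\ell(z)$. Together we get $\nu/k\to\ell$ in probability.

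By (\ref{N}) for $\g$ and for $\lv_J$, the operator $N$ is bounded below on the part of type $(\la,\nu)$ by the nonnegative number $\frac12\iB{\la+\nu+2\rho}{\la-\nu}$. If $\nu/k$ is close to $\ell$, then $\nu$ is dominant, and this number is at least $\eps kd$. By (\ref{var}) the expectation of $N$ is $O(k)$. By Markov's inequality there is a constant $d_0$, such that $d>d_0$ has probability less than $0.1$ for large $k$.

The variable $t$ is distributed as a sum of $k$ independent copies of a variable with mean $0$ and variance $\sigma^2$. Thus $t\leq-\sigma\sqrt k$ has probability greater than $0.15$ for large $k$. This is trivial for $\sigma=0$, and otherwise it follows from the central limit theorem. Finally (\ref{dep}) gives $|\la-\nu|\leq Cd$.

We conclude that for every large $k$ there is a morphism $p:V^{\ot k}\to L(\la)$ with
\begin{equation}\label{big}
 |\la|\leq Ck\qquad\mbox{and}\qquad\la(h_i)\geq\eps k\quad\mbox{for } i\notin J,
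\end{equation}
such that $u:=p(x^{\ot k})\in\prod_\nu L(\la)_\nu$ has a nonzero component of depth $d\leq d_0$ and $\tau$-eigenvalue $t\leq-\sigma\sqrt k$.

{\bf (b)} Now we pass to the square of $u$. Set $s:=k^{1/3}$, and give the part of $L(\la)$ of depth $d$ and $\tau$-eigenvalue $t$ the degree $t+sd$. By (\ref{dep}) and (\ref{big}) this part is zero unless $t\geq-C(k+d)$. Therefore, for large $k$, all nonzero parts of degree at most $sd_0$ have depth $O(k^{2/3})$. It follows that $u$ has a nonzero component $u_0$ of least degree $q\leq sd_0-\sigma\sqrt k$, and that $u_0\in L(\la)$ only involves depths $O(k^{2/3})$. The component of degree $2q$ of $u\ot u$ is $u_0\ot u_0$.

The kernel of the map from the parabolic Verma module $M=U(\uu_J^-)\ot E_\la$ onto $L(\la)$ is generated by the vectors $f_i^{\la(h_i)+1}v_\la$, $i\notin J$. By (\ref{big}) the map $M\ot M\to L(\la)\ot L(\la)$ is bijective in total depth at most $\eps k$, a range which contains $u_0\ot u_0$. Let $a\mapsto\check a$ be the antipode of $U(\uu_J^-)$. The linear map
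\[
 M\ot M\to U(\uu_J^-)\ot E_\la\ot E_\la,\qquad (a\ot y)\ot(a'\ot y')\mapsto\check aa'\ot y\ot y',
\]
vanishes on $\uu_J^-(M\ot M)$. Write $u_0=\sum_ra_r\ot y_r$ with a basis $(y_r)$ of $E_\la$. In the image of $u_0\ot u_0$ the coefficient of $y_r\ot y_r$ is $\check a_ra_r$. It is nonzero for some $r$, because $U(\uu_J^-)$ has no zero divisors. Hence $\pr(u_0\ot u_0)\neq0$.

The map $\pr$ preserves the total depth and the $\tau$-eigenvalues. Therefore $\pr(u\ot u)=(p\ot p)\,\pr(x^{\ot2k})$ has a nonzero component with $\tau$-eigenvalue at most $2q\leq2d_0k^{1/3}-2\sigma\sqrt k$. If $\sigma>0$, this is negative for large $k$.
\End

\noindent{\bf Proof of Theorem \ref{K1}:}
Let $Y_1,Y_2,\ldots$ be the spaces of $\uu_J^+$-invariants of the isotypic components of all modules $V^{\ot k}$, $k\geq1$. They are finite dimensional $\lv_J$-modules, on which the center of $\lv_J$ acts by characters. Let $y_r\in Y_r$ be the orthogonal projection of the corresponding power of $x$.

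Set $\mathbf e:=\{\tau\in\mathbf p\mid\tau x=0\}$, and let $\mathbf f$ be its orthogonal complement in $\mathbf p$. Then $[\mathbf e,[\mathbf e,\mathbf e]]\subseteq\mathbf e$, and $\exp(\mathbf e)$ fixes every $y_r$. Let $\chi(t):=\min(1,\max(-t,0))$. The functions $\tau\mapsto\|\chi(\tau)y_r\|$ are continuous. By Proposition \ref{K2} they have no common zero on the unit sphere of $\mathbf f$, and some $y_r$ is nonzero. By compactness there is an $R$, such that $y:=(y_1,\ldots,y_R)$ is nonzero and
\[
 \|\exp(-s\tau)y\|\geq\|\chi(\tau)y\|\geq\eps\qquad\mbox{for all unit vectors }\tau\in\mathbf f\mbox{ and all }s\geq0 .
\]
By Mostow's decomposition, the closure of the orbit of $y$ under the simply connected group of $\g_J$ does not contain zero. The Euclidean and the Zariski closure of an orbit coincide. Thus there is an invariant polynomial of positive degree, homogeneous in every $Y_r$, which does not vanish in $y$. This means that there is a $\g_J$-invariant vector $g\in Y_{r_1}\ot\cdots\ot Y_{r_p}\subseteq V^{\ot k}$, $p\geq 1$, with
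\[
 \hB{x^{\ot k}}{g}=\hB{y_{r_1}\ot\cdots\ot y_{r_p}}{g}\neq0 .
\]
It is a weight vector, and it is annihilated by $\g_J$ and $\uu_J^+$.
\End

\section{The finiteness theorem\label{SF}}

\begin{Def}\label{F1}
A {\em $G$-algebra} is a commutative $\F$-algebra $\A$ with unit, which is a $G$-module such that $G$ acts by algebra automorphisms. It is of {\em finite type}, if it is generated by a submodule $V$, such that $V$ and the span $V\cdot V$ of the products have finite length. It is {\em $G$-noetherian}, if its $G$-invariant ideals satisfy the ascending chain condition.
\end{Def}

\begin{Theorem}\label{F2}\mbox{}\\
{\bf 1)} Let $\A$ be a $G$-algebra of finite type. Then $\A^U$ is a finitely generated $\F$-algebra, and $\A$ is $G$-noetherian.\\
{\bf 2)} Let $\A=\bigoplus_{n\geq0}\A_n$ be a $G$-algebra with a $G$-invariant grading and $\A_0=\F$. Then the following conditions are equivalent:\\
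(i) $\A$ is of finite type.\\
(ii) $\A^U$ is finitely generated.\\
(iii) $\A$ is $G$-noetherian.
\end{Theorem}

\noindent{\bf Remarks:}
{\bf (1)} If $\g$ is finite dimensional, then finite type means finitely generated, and 1) is the theorem of Had\v{z}iev.\\
{\bf (2)} The condition on $V\cdot V$ is not automatic. Let $V$ be the basic module of type $A_1^{(1)}$. By the coset construction, \cite{K}, Chapter 12, the Virasoro algebra acts on $(S^2V)^U$ with central charge $1/2$. Therefore $S^2V$ has infinite length, and the symmetric algebra $S(V)$ satisfies none of the conditions of 2).

\medskip
Let $V$ be a $G$-module of finite length, and let $\Sigma\subseteq P^+$ be finite. Denote by $\A(V,\Sigma)$ the quotient of $S(V)$ by the ideal generated by those isotypic components of $S^2V$, whose highest weights are not in $\Sigma$. Every $G$-algebra of finite type is a quotient of such an algebra. We investigate $\A(V,\Sigma)$ for $\F=\C$.

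Let $Z$ be the sum of the isotypic components of $V\ot V$ with highest weights in $\Sigma$. For $n\geq2$ set
\[
 \M_n:=\{\,m\in(Z\ot V^{\ot(n-2)})^U\mid m\mbox{ is a symmetric tensor}\,\}.
\]
This space is the orthogonal complement of the kernel of the surjective map $(V^{\ot n})^U\to\A(V,\Sigma)_n^U$. Since $Z$ has finite length, the self-adjoint operator $\Omega$ has only finitely many eigenvalues on $Z$. Therefore
\begin{equation}\label{bd}
 \|\Omega^{(j,k)}m\|\leq C\|m\|\qquad\mbox{for all } m\in\M_n,\;\; j\neq k .
\end{equation}
Fix an orthogonal decomposition $V=\bigoplus_aL(\La_a)$. Let $d_i$ be the operator on $V$, which acts on $L(\La_a)_{\La_a-\ga}$ by the coefficient $\ga_i$ of $\al_i$ in $\ga$.

\begin{Lemma}\label{F3}
There is a constant $C$, such that for all $n\geq2$, all unit vectors $m\in\M_n$ of weight $\mu$, and all $i\in I$ we have
\[
 (\mu(h_i)+2)\,\|d_i^{(1)}m\|\leq Cn .
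\]
In particular $\M_n$ is finite dimensional.
\end{Lemma}

\Proof
Write $m$ as an orthogonal sum of highest weight vectors $m_{a\la}$ of weight $\mu$, where the first factor of $m_{a\la}$ lies in $L(\La_a)$, and the remaining factors lie in the isotypic component of $V^{\ot(n-1)}$ of type $\la$. Set $\ga:=\La_a+\la-\mu\in Q_0^+$. By (\ref{Om}) the operator $T:=\sum_{j\geq2}\Omega^{(1,j)}$ acts on $m_{a\la}$ by
\[
 t_{a\la}=\iB{\La_a}{\la}-\tfrac12\iB{\ga}{\La_a+\la+\mu+2\rho}.
\]
Since $\la$ is smaller than or equal to a sum of $n-1$ highest weights of $V$, we have $\iB{\La_a}{\la}\leq Cn$. The weights $\La_a$, $\la$, $\mu$ are dominant. It follows that $(\mu(h_i)+2)\,\ga_i\leq C(n+|t_{a\la}|)$.

The weights occurring in the first factor of $m_{a\la}$ are at least $\La_a-\ga$. Hence $\|d_i^{(1)}m_{a\la}\|\leq\ga_i\|m_{a\la}\|$. The vectors $d_i^{(1)}m_{a\la}$ are pairwise orthogonal, and we get
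\[
 (\mu(h_i)+2)\,\|d_i^{(1)}m\|\leq C(n+\|Tm\|).
\]
By (\ref{bd}) we have $\|Tm\|\leq Cn$, which proves the inequality. Because of $\mu(h)=n\hB{h^{(1)}m}{m}$, $h\in\h$, it implies $|\mu|\leq Cn^2$. Thus $\M_n$ has only finitely many weights.
\End

The next lemma shows that a highest weight vector, which is orthogonal to the products of highest weight vectors, has only small contractions. For $g\in W$ denote by $c_g:W\ot W'\to W'$ the map $y\ot y'\mapsto\hB{y}{g}\,y'$.

\begin{Lemma}\label{F4}
Let $W$, $W'$ be in $\Oa$. Let $g\in W$ and $m\in W\ot W'$ be highest weight vectors of weights $\la$ and $\mu$, where $\|g\|=1$. Suppose that $m$ is orthogonal to $g\ot W'^{\,U}$, and that $\mu-(r+1)\la$ is dominant for some $r>0$. Then $\|c_gm\|^2\leq\frac2r\|m\|^2$.
\end{Lemma}

\Proof
By decomposing orthogonally we may assume that $W'$ is isotypic of type $\la'$, and that $w:=c_gm$ is nonzero. It has weight $\mu-\la$ and is orthogonal to $W'^{\,U}$. Therefore $\beta:=\la'-\mu+\la\in Q_0^+$ is nonzero. By (\ref{N}),
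\[
 \sum_{\al,b}\|e_{\al b}w\|^2=\tfrac12\iB{\la'+\mu-\la+2\rho}{\beta}\,\|w\|^2>\tfrac r2\iB{\la}{\beta}\,\|w\|^2 .
\]
Only roots $\al\leq\beta$ contribute on the left. From $e_{\al b}m=0$ we get $e_{\al b}w=-c_{f_{\al b}g}\,m$. The vectors $f_{\al b}g$ are pairwise orthogonal, and $\|f_{\al b}g\|^2=\iB{\la}{\al}\leq\iB{\la}{\beta}$. By Bessel's inequality the left side is at most $\iB{\la}{\beta}\|m\|^2$. The strict inequality excludes $\iB{\la}{\beta}=0$, and the lemma follows.
\End

On the other hand, every sequence of highest weight vectors has a contraction which stays large:

\begin{Prop}\label{F5}
Let unit vectors $m_n\in\M_n$ of weights $\mu_n$ be given for infinitely many $n$. Then there exist a subsequence and a highest weight vector $g\in V^{\ot k}$, $k\geq1$, of some weight $\la$, with the following properties:\\
a) $\lim_n\|c_gm_n\|>0$.\\
b) For every $r$ the weight $\mu_n-r\la$ is dominant for large $n$.
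\end{Prop}

\Proof
We may assume that $\mu_n(h_i)/n$ converges to some $\ell_i\in[0,\infty]$ for every $i$. Set $J:=\{i\mid\ell_i=0\}$, $\Th:=J^\infty$, and $D:=1+\sum_{i\notin\Th}d_i$. Denote by $\Pi_R$ the projection onto the eigenspaces of $D$ with eigenvalues at most $R$.

{\bf (a)} We show that the sequence is tight. By Lemma \ref{F3} the norms $\|d_i^{(1)}m_n\|$ are bounded for $i\notin J$. Let $h$ be the sum of the positive coroots of $\g_{J^0}$, and $w_0$ the longest element of its Weyl group. Let $\nu=\La_a-\ga$ be a weight of $L(\La_a)$, and write $w_0\nu=\La_a-\ga'$. Then $\ga'\in Q_0^+$, and $\ga_i'=\ga_i$ for $i\notin J^0$. We have $\al_j(h)=2$ for $j\in J^0$, and $\al_j(h)=0$ for $j\in\Th$. The equation $\nu(h)+(w_0\nu)(h)=0$ therefore reads
\[
 \sum_{j\in J^0}(\ga_j+\ga_j')=\La_a(h)-\sum_{i\notin J}\ga_i\,\al_i(h).
\]
Thus $D\leq C(1+\sum_{i\notin J}d_i)$, and
\begin{equation}\label{D}
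 \|D^{(1)}m_n\|\leq C,\qquad \|(1-\Pi_R)^{(1)}m_n\|\leq C/R .
\end{equation}
Furthermore, by ($\al$),
\[
 \|(1-e(R(\Th)))^{(1)}m_n\|^2\leq\hB{h_\Th^{(1)}m_n}{m_n}=\mu_n(h_\Th)/n\to0 .
\]
By ($\beta$) the projection $\Pi_R\,e(R(\Th))$ has finite rank, so the sequence is tight. Pass to a subsequence with a measure $\pi$ as in (\ref{dF}). Almost every $x$ lies in the completion of $V^\Th$. By (\ref{D}) and monotone convergence we have $\int\|Dx\|^2d\pi(x)<\infty$.

{\bf (b)} Next we compute the moments of these vectors $x$. Let $\xi$ be one of the elements $h_i$, $i\in\Th^\bot$, or a positive root vector of $\g_{\Th^\bot}$. We claim
\begin{equation}\label{xi}
 \|\xi v\|\leq C\|Dv\|\qquad\mbox{for all } v\in V.
\end{equation}
It is sufficient to consider $v\in L(\La_a)_\nu$, $\nu=\La_a-\ga$. For $i\in\Th^\bot$ the number $\nu(h_i)$ does not depend on $\ga_j$, $j\in\Th$, which gives the claim for $h_i$. The eigenvalues of the operator $N$ of $\lv_{\Th^\bot}$ on this weight space are of the form $\iB{\nu+\rho}{\beta}+\frac12\iB{\beta}{\beta}$, where $0\leq\beta\leq\ga$ is supported on $\Th^\bot$. They are bounded by $CD^2$, which gives the claim for the root vectors.

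We have $\xi m_n=b_nm_n$ with $b_n=\mu_n(h_i)$ or $b_n=0$. By (\ref{D}) and (\ref{xi}) the limit $b:=\lim b_n/n$ is finite. Set $\eta:=\xi-b$ and $B:=\eta\Pi_R$. The operator $B$ is bounded, and $\sum_j\eta^{(j)}m_n=(b_n-nb)m_n$. By the symmetry of $m_n$ we get
\[
 (n-1)\hB{\eta^{(2)}m_n}{B^{(1)}m_n}=(b_n-nb)\hB{m_n}{B^{(1)}m_n}-\hB{\eta^{(1)}m_n}{B^{(1)}m_n}=o(n).
\]
The operator $\eta$ changes the eigenvalues of $D$ at most by a constant $q$. For $S>q$ we obtain from (\ref{D}) and (\ref{xi})
\begin{align*}
 |\hB{(\eta-\eta\Pi_S)^{(2)}m_n}{B^{(1)}m_n}|&\leq\|(\eta-\eta\Pi_S)^{(2)}m_n\|\;\|B\|\;\|(1-\Pi_{S-q})^{(2)}m_n\|\\
 &\leq C\|B\|/(S-q).
\end{align*}
Now (\ref{dF}) for $k=2$ gives
\[
 \left|\int\hB{\eta\Pi_Sx}{x}\,\overline{\hB{\eta\Pi_Rx}{x}}\;d\pi(x)\right|\leq C\|B\|/(S-q).
\]
The integrand is dominated by $C\|Dx\|^2$. Letting first $S\to\infty$ and then $R\to\infty$ we find $\int|\hB{\eta x}{x}|^2d\pi(x)=0$. Hence almost every $x$ satisfies
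\[
 \hB{\xi x}{x}=0\quad(\xi\in\n^+\cap\g_{\Th^\bot}),\qquad\hB{h_ix}{x}=\ell_i\quad(i\in\Th^\bot).
\]

{\bf (c)} By ($\beta$) the space $V^\Th$ is a module of finite length of the Kac-Moody subalgebra, which belongs to the submatrix $(a_{ij})_{i,j\in\Th^\bot}$. Because of $J\cap\Th^\bot=J^0$, Theorem \ref{K1} for this subalgebra applies to almost every $x$. It gives a vector $g\in(V^\Th)^{\ot k}$ with $\hB{x^{\ot k}}{g}\neq0$, which is annihilated by $e_i$, $i\in\Th^\bot$, and by $h_j$, $j\in J^0$. (If $\Th^\bot$ is empty, this is trivial with $k=1$.) By passing to a component we may assume that $g$ is a weight vector for $\h$. By ($\beta$) it is a highest weight vector for $\g$, and its weight $\la$ vanishes on $h_j$ for all $j\in J$.

We may take these vectors $g$ from a fixed countable set, consisting of bases of the spaces $(V^{\ot k})^U_\la$. Therefore one of them satisfies
\[
 \lim_n\|c_gm_n\|^2=\int|\hB{x^{\ot k}}{g}|^2\,d\pi(x)>0 .
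\]
Property b) holds, because $\la(h_j)=0$ for $j\in J$, and $\mu_n(h_i)\to\infty$ for $i\notin J$.
\End

\noindent{\bf Proof of Theorem \ref{F2}:}
{\bf To 1):} Taking $U$-invariants is exact and commutes with field extensions. Finite generation is not affected by field extensions. Since the algebras $\A(V,\Sigma)$ are defined over $\Q$, it is sufficient to prove the finite generation for $\A=\A(V,\Sigma)$ and $\F=\C$.

Suppose that $\A^U$ is not finitely generated. By Lemma \ref{F3} its homogeneous parts are finite dimensional. Hence $\A_n^U\neq\sum_{0<k<n}\A_k^U\A_{n-k}^U$ for infinitely many $n$. For these $n$ there exists a unit weight vector $m_n\in\M_n$, which is orthogonal to
\[
 (V^{\ot k})^U\ot(V^{\ot(n-k)})^U\qquad\mbox{for all } 0<k<n .
\]
Choose a subsequence and a vector $g$ of norm one as in Proposition \ref{F5}. By property b) and Lemma \ref{F4} we get $\|c_gm_n\|\to0$. This contradicts property a).

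A $G$-invariant ideal $\mathcal I$ of a $G$-algebra $\A$ is generated as a $G$-module by the ideal $\mathcal I^U$ of $\A^U$. Therefore $\A$ is $G$-noetherian whenever $\A^U$ is finitely generated.

{\bf To 2):} It remains to show that (iii) implies (i). For every submodule $M$ of $\A_n$ the sum $M\oplus\bigoplus_{k>n}\A_k$ is an invariant ideal. Thus $\A_n$ has finite length. The ideal $\bigoplus_{n>0}\A_n$ is generated by $V:=\A_1\oplus\cdots\oplus\A_r$ for some $r$. Then $V$ generates the algebra $\A$, and $V\cdot V\subseteq\A_2\oplus\cdots\oplus\A_{2r}$ has finite length.
\End

For the geometric consequences equip a $G$-module $V$ of finite length with a nondegenerate contravariant bilinear form. Let $\F[V]\cong S(V)$ be the coordinate ring generated by the linear functions given by this form, as in \cite{M2}. For a subset $Y\subseteq V$ let $\F[Y]$ be its restriction to $Y$.

\begin{Cor}\label{F6}
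Let $F\subseteq V$ be a finite dimensional subspace, and let $Y$ be a nonempty $G$-invariant subset of the Zariski closure of $GF$, for example an orbit closure.\\
a) The algebra of covariants $\F[Y]^U$ is finitely generated.\\
b) The vanishing ideal of $Y$ is generated by polynomials of bounded degree.\\
c) Every descending chain of closed $G$-invariant subsets of $Y$ is stationary.\\
d) If $Y$ is a cone, then the series $\sum_{n,\mu}[\,\F[Y]_n:L(\mu)\,]\,t^ne^\mu$ of the multiplicities is a rational function.
\end{Cor}

\Proof
The submodule of $V\ot V$ generated by $F\ot F$ has finite length. Let $\Sigma$ be the set of its highest weights. The other isotypic components of $S^2V$ vanish on $GF$. Therefore $\F[Y]$ is a quotient of $\A(V,\Sigma)$, and a), c) follow from Theorem \ref{F2}. Since $\A(V,\Sigma)$ is $G$-noetherian, the kernel of this quotient map is generated in bounded degree, which gives b). The series of d) is the multigraded Hilbert series of $\F[Y]^U$.
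\End

\section{The fibre functors\label{ST}}

In this section $\F$ is algebraically closed.

\begin{Def}\label{T1}
A {\em fibre functor} is an $\F$-linear functor $\om$ from $\Oa$ to the category of all $\F$-vector spaces, which preserves finite and infinite direct sum decompositions, together with natural isomorphisms $\om(W)\ot\om(W')\cong\om(W\ot W')$ and $\F\cong\om(L(0))$, compatible with the associativity, commutativity, and unit constraints.
\end{Def}

We do not assume that $\om$ is faithful. By ($\al$) every special set $\Th$ gives a fibre functor $\om_\Th(W):=e(R(\Th))W=W^\Th$. The forgetful functor is $\om_\emptyset$.

\begin{Theorem}\label{T2}
Every fibre functor of $\Oa$ is isomorphic as a tensor functor to $\om_\Th$ for a uniquely determined special set $\Th$. In particular every faithful fibre functor is isomorphic to the forgetful functor.
\end{Theorem}

Fix a fibre functor $\om$, and write $f$ instead of $\om(f)$ for a morphism $f$. Since $\Oa$ is semisimple, $\om$ is exact. Every $w\in\om(W)$ is contained in $\om(M)$ for a submodule $M\subseteq W$ of finite length. Therefore there is a smallest such submodule $\langle w\rangle$. A morphism annihilates $w$ if and only if it vanishes on $\langle w\rangle$.

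Regard $L(\la+\la')$ as a submodule of $L(\la)\ot L(\la')$ by $v_{\la+\la'}=v_\la\ot v_{\la'}$. Call a nonzero element $u\in\om(L(\mu))$ a {\it Cartan vector} of weight $\mu$, if $u\ot u\in\om(L(2\mu))$. For the forgetful functor these are the nonzero points of the Kostant cone, \cite{KP1}. For a Cartan vector we have $\Omega^{(j,k)}u^{\ot r}=\iB{\mu}{\mu}u^{\ot r}$. By (\ref{Om}) and induction this implies $u^{\ot r}\in\om(L(r\mu))$ for all $r$.

The main step is to show that these quadratic equations have a solution. Here we need the finiteness theorem.

\begin{Prop}\label{T3}
If $\om(L(\La))\neq0$, then there exists a Cartan vector of a weight $\mu\leq n\La$ for some $n\geq1$.
\end{Prop}

\Proof
Set $V:=L(\La)$, choose a nonzero element $v\in\om(V)$, and set $M_n:=\langle v^{\ot n}\rangle\subseteq V^{\ot n}$. These modules are nonzero, have finite length, consist of symmetric tensors, and satisfy $M_{n+k}\subseteq M_n\ot M_k$. Therefore their orthogonal spaces for the contravariant bilinear forms constitute an ideal of the tensor algebra of $V$, and the quotient $\A$ is commutative. We have $\A_n\cong M_n$ as modules. In particular $\A$ is a $G$-algebra of finite type.

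By Theorem \ref{F2} the algebra $\A^U$ is generated by finitely many homogeneous weight vectors. Consequently the function $\mathrm{ht}(n\La-\mu)/n$ attains a maximum on the pairs $(n,\mu)$, $n\geq1$, for which $L(\mu)$ occurs in $M_n$. Take such a maximal pair, and a morphism $p:V^{\ot n}\to L(\mu)$ which does not vanish on $M_n$. Then $u:=p(v^{\ot n})\neq0$. By maximality, $M_{2n}$ has no component $L(2\mu-\ga)$ with $\ga\in Q_0^+\setminus\{0\}$. Hence $(p\ot p)(M_{2n})\subseteq L(2\mu)$, and $u$ is a Cartan vector.
\End

Let $u$ be a Cartan vector of weight $\mu$. Choose a linear form $\phi$ on $\om(L(\mu))$ with $\phi(u)=1$, and define
\[
 \delta w:=(\phi\ot1)\,\Omega(u\ot w),\qquad w\in\om(W).
\]
The operator $\delta$ commutes with all morphisms, and $\delta(w\ot w')=\delta w\ot w'+w\ot\delta w'$.

\begin{Prop}\label{T4}
Let $\la\in P^+$.\\
a) For every $w\in\om(L(\la))$ there is a constant $C$, such that for all $r\geq0$ every component $L(r\mu+\la-\ga)$ of $\langle u^{\ot r}\ot w\rangle$ satisfies $\iB{\mu}{\ga}\leq C$.\\
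b) The operator $\delta$ is diagonalizable on $\om(L(\la))$, and its eigenvalues are rational numbers smaller than or equal to $\iB{\mu}{\la}$.
\end{Prop}

\Proof
{\bf To a):} The case $r=0$ is trivial. Let $Z$ be a finite sum of isotypic components of $L(\mu)\ot L(\la)$ containing $\langle u\ot w\rangle$. For $r\geq1$ the module $\langle u^{\ot r}\ot w\rangle$ is contained in
\[
 Z_r:=\left(L(r\mu)\ot L(\la)\right)\cap\left(L(\mu)^{\ot(r-1)}\ot Z\right).
\]
These modules are defined over $\Q$, so we can determine their components over $\C$. There $\Omega$ is bounded on $Z$ by some $\kappa$. The elements of $Z_r$ are symmetric in the first $r$ factors. Hence $\sum_{j\leq r}\Omega^{(j,r+1)}$ is bounded on $Z_r$ by $r\kappa$. Formula (\ref{Om}) for $L(r\mu)\ot L(\la)$ now gives $\iB{\mu}{\ga}\leq2\iB{\mu}{\la}+2\kappa$.

{\bf To b):} Take $w$ and $C$ as in a). Let $s_1>\cdots>s_r$ be the finitely many numbers $\iB{\mu}{\la-\ga}$ with $\ga\in Q_0^+$ and $\iB{\mu}{\ga}\leq C$. Let $Y_j$ be the sum of the spaces $L(\la)_\nu$ with $\iB{\mu}{\nu}\geq s_j$, and $Y_0:=0$. We have $f_{\al b}v_\mu=0$ if $\iB{\mu}{\al}=0$. Therefore $(\Omega-s_j)(v_\mu\ot Y_j)\subseteq L(\mu)\ot Y_{j-1}$, and the morphism
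\[
 T:=(\Omega^{(1,r+1)}-s_1)\cdots(\Omega^{(r,r+1)}-s_r)
\]
vanishes on $v_\mu^{\ot r}\ot Y_r$. By the injectivity in (H1), the submodule generated by this space contains all isotypic components of $L(r\mu)\ot L(\la)$ of types $r\mu+\la-\ga$ with $\iB{\mu}{\ga}\leq C$. By a) we get $T(u^{\ot r}\ot w)=0$. Applying $\phi^{\ot r}\ot1$ gives $(\delta-s_1)\cdots(\delta-s_r)w=0$.
\End

Call the eigenspace of $\delta$ in $\om(L(\la))$ for the eigenvalue $\iB{\mu}{\la}$ the {\it top}. The tops lead back to a reductive group:

\begin{Prop}\label{T5}
Let $u$ be a Cartan vector of weight $\mu\in F_J$, and set $\Th:=J^\infty$. Then there exist nonzero elements $u_\la\in\om(L(\la))$, $\la\in P^+\cap P^\Th$, such that $u_0=1$ and $u_{\la+\la'}=u_\la\ot u_{\la'}$. If $J=\Th$, then for these weights the top of $\om(L(\la))$ is one-dimensional.
\end{Prop}

\Proof
Let $L$ be the connected reductive group with character lattice $P^\Th$, simple roots $\al_j$, and simple coroots $h_j$, $j\in J^0$. We regard its finite dimensional representations as $\lv_J$-modules, on which $\g_\Th$ acts trivially. Let $\mathcal D$ be the full subcategory of the sums of the irreducible representations $E_\la$ with highest weights $\la\in P^+\cap P^\Th$. It is closed under tensor products. Define a functor $\mathrm{Ind}:\mathcal D\to\Oa$ by
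\[
 \Hom_\g(\Ind E,W)=\Hom_{\lv_J}(E,W^{\uu_J^+}),\qquad\mbox{so that}\quad\Ind E_\la=L(\la).
\]
The identity of $E\ot E'$ extends uniquely to a morphism $\Ind(E\ot E')\to\Ind E\ot\Ind E'$. By uniqueness these morphisms are compatible with the constraints.

The weight spaces of $L(\la)\ot L(\la')$ of weights $\la+\la'-\ga$ with $\iB{\mu}{\ga}=0$ constitute $E_\la\ot E_{\la'}$. Therefore $\Ind(E_\la\ot E_{\la'})$ is mapped isomorphically onto the sum of the components $L(\la+\la'-\ga)$ with $\iB{\mu}{\ga}=0$. Now compute the eigenspace of $\delta$ in $\om(L(\la))\ot\om(L(\la'))$ for the eigenvalue $\iB{\mu}{\la+\la'}$ by Proposition \ref{T4} b). On the one hand it is the tensor product of the two tops. On the other hand it is the sum of the tops of these components. Thus we get a symmetric tensor functor $\om'$ on $\mathcal D$, by assigning to $E$ the sum of the tops of the components of $\Ind E$.

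The module $E_\mu$ is one-dimensional. The flip of $\om'(E_\mu)\ot\om'(E_\mu)$ is therefore the identity, and $\om'(E_\mu)$ has dimension at most one. It contains $u$. For every representation $E$ of $L$ and large $r$ the module $E\ot E_\mu^{\ot r}$ is in $\mathcal D$. We extend $\om'$ to all representations of $L$ by
\[
 \om'(E):=\varinjlim_r\;\om'(E\ot E_\mu^{\ot r}),
\]
where the transition maps are the isomorphisms $w\mapsto w\ot u$. This is an exact symmetric tensor functor. By rigidity it is faithful and has finite dimensional values. By \cite{DM}, Theorem 3.2, its isomorphisms with the forgetful functor of $L$ form an $L$-torsor. Since $\F$ is algebraically closed, such an isomorphism exists. Let $u_\la$ correspond to $v_\la\in E_\la$. For the last statement note that $\dim E_\la=1$ if $J=\Th$.
\End

\noindent{\bf Proof of Theorem \ref{T2}:}
By ($\beta$) we have $\om_\Th(L(\la))\neq0$ if and only if $\la\in P^\Th$. This shows the uniqueness of $\Th$, and that only $\om_\emptyset$ is faithful. We construct an isomorphism from the matrix coefficients of intertwining operators.

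{\bf (a)} We first determine $\Th$. Let $\mathcal S:=\{\la\in P^+\mid\om(L(\la))\neq0\}$. Choose finitely many elements $\la_a\in\mathcal S$, such that their sum $\bar\la$ is positive on every $h_i$, on which some element of $\mathcal S$ is positive. The space $\om(\bigotimes_aL(\la_a))$ is nonzero. Hence $\mathcal S$ contains a weight $\La\leq\bar\la$. By Proposition \ref{T3} there is a Cartan vector of a weight $\mu'\leq n\bar\la$. Let $\mu'\in F_J$ and $\Th:=J^\infty$. Then
\[
 0=\mu'(h_\Th)\geq n\bar\la(h_\Th)\geq0 ,
\]
which implies $\mathcal S\subseteq P^\Th$. Proposition \ref{T5} gives the vectors $u_\la$, and $\mathcal S=P^+\cap P^\Th$.

From now on fix $\mu\in F_\Th\cap P$, and define $\delta$ by the Cartan vector $u:=u_\mu$. If $w\in\om(L(\la))$ satisfies $u\ot w\in\om(L(\mu+\la))$, then $w$ lies in the top. By the last statement of Proposition \ref{T5}, the top of $\om(L(\la))$ is therefore $\F u_\la$ for every $\la\in\mathcal S$. Let $\phi_\la$ be the linear form with $\phi_\la(u_\la)=1$, which vanishes on the other eigenspaces of $\delta$. Denote by $q$ the projection of $L(\la)\ot L(\la')$ onto $L(\la+\la')$. By comparing eigenvalues we get
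\begin{equation}\label{phi}
 \phi_{\la+\la'}\circ q=\phi_\la\ot\phi_{\la'} .
\end{equation}

{\bf (b)} Now we define a morphism of tensor functors $\theta:\om\to\om_\Th$. Let $\nu\in P^\Th$, and let $\psi$ be a linear form on $W_\nu$. For large $r$ we have $r\mu+\nu\in\mathcal S$, and by (H1) and ($\beta$) the form $\psi$ corresponds to a morphism $\Psi_r:L(r\mu)\ot W\to L(r\mu+\nu)$. For any $r\geq0$, for which this morphism exists, set
\[
 \theta_\psi(w):=\phi_{r\mu+\nu}\left(\Psi_r(u^{\ot r}\ot w)\right),\qquad w\in\om(W).
\]
Let $\Psi'_{r'}$ belong in the same way to a linear form $\psi'$ on $W'_{\nu'}$. Restrict $q\circ(\Psi_r\ot\Psi'_{r'})$ to $L((r+r')\mu)\ot W\ot W'$, after permuting the factors. The map $\Psi_r$ annihilates $v_{r\mu}\ot W_{\nu_1}$ unless $\nu_1\leq\nu$, and similarly for $\Psi'_{r'}$. Therefore this restriction corresponds to the form $\psi\ot\psi'$, extended by zero to the other summands of $(W\ot W')_{\nu+\nu'}$. By (\ref{phi}) we obtain
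\begin{equation}\label{mult}
 \theta_{\psi\ot\psi'}(w\ot w')=\theta_\psi(w)\,\theta_{\psi'}(w'),
\end{equation}
where the left side is computed with $r+r'$. The case $W'=L(0)$ shows that $\theta_\psi$ does not depend on $r$.

Define $\theta(w)\in\prod_{\nu\in P^\Th}W_\nu$ by $\psi(\theta(w)_\nu)=\theta_\psi(w)$. By the uniqueness in (H1) the map $\theta$ is natural in $W$. Let $W=L(\la)$. The weights of $W^\Th$ are of the form $\la-\ga$ with $\ga$ supported on $\Th^\bot$, and only finitely many of them satisfy $\iB{\mu}{\ga}\leq C$. By Proposition \ref{T4} a) we get $\theta(w)\in W^\Th$. Since $\om$ preserves direct sums, this holds for every $W$. By (\ref{mult}) the map $\theta$ is compatible with tensor products. Taking $r=0$ we find $\theta(u_\la)_\la=v_\la$. The other components of $\theta(u_\la)$ vanish because of $u^{\ot r}\ot u_\la\in\om(L(r\mu+\la))$. Thus $\theta(u_\la)=v_\la$.

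{\bf (c)} We show that $\theta$ is injective. It is sufficient to consider a nonzero element $w\in\om(L(\la))$. Consider all $r\geq0$ and all morphisms $\Psi:L(r\mu)\ot L(\la)\to L(\la')$, $\la'=r\mu+\la-\ga$, such that
\[
 w':=\Psi(u^{\ot r}\ot w)\neq0 .
\]
By Proposition \ref{T4} a) we can choose one with $\iB{\mu}{\ga}$ maximal. Then $\la'\in\mathcal S$. By maximality, applied to $r+1$, the module $\langle u\ot w'\rangle$ has no component $L(\mu+\la'-\ga')$ with $\iB{\mu}{\ga'}>0$. If $\iB{\mu}{\ga'}=0$, then $\ga'$ is supported on $\Th$. Since $\mu,\la'\in P^\Th$, this is only possible for $\ga'=0$. Hence $u\ot w'\in\om(L(\mu+\la'))$, and $w'$ is a nonzero multiple of $u_{\la'}$. By (H1) the morphism $\Psi$ corresponds to a linear form $\psi$ on the weight space of weight $\la'-r\mu\in P^\Th$, and $\theta_\psi(w)=\phi_{\la'}(w')\neq0$.

{\bf (d)} We show that $\theta$ is surjective. Denote by $M(W)\subseteq W^\Th$ the image of $\om(W)$. We have $M(W\ot W')=M(W)\ot M(W')$. By naturality and $\theta(u_\la)=v_\la$, the space $M(W)$ contains all highest weight vectors of $W$ with weights in $P^\Th$. Let $y\in W_\nu$ be nonzero, $\nu\in P^\Th$. By (H2) and ($\beta$) there is, for large $r$, a highest weight vector of $L(r\mu)\ot W$ with component $v_{r\mu}\ot y$. It is contained in $M(L(r\mu))\ot M(W)$. By taking the coefficient of $v_{r\mu}$ we get $y\in M(W)$.
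\End

The inclusion $\om_\Th\to\om_\emptyset$ and the projection $\om_\emptyset\to\om_\Th$ are morphisms of tensor functors. Together with the description of the endomorphisms of $\om_\emptyset$ in \cite{M3} we obtain the whole category of fibre functors:

\begin{Cor}\label{T6}
The category of fibre functors of $\Oa$ is equivalent to the category, whose objects are the special sets, and whose morphisms from $\Th$ to $\Th'$ are the elements of $e(R(\Th'))\,\GfD\,e(R(\Th))$, composed by multiplication. In particular the endomorphism monoid of every faithful fibre functor is isomorphic to $\GfD$, and its automorphism group to the formal Kac-Moody group.
\end{Cor}

\begin{thebibliography}{PRV}
\bibitem[BV]{BV} A. Bouthier, E. Vasserot, On the geometric Satake equivalence for Kac-Moody groups, arXiv:2510.11466.
\bibitem[DM]{DM} P. Deligne, J. S. Milne, Tannakian categories, Lecture Notes in Math. 900, Springer, 1982, 101--228.
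\bibitem[FW]{FW} C. Franks, M. Walter, Minimal length in an orbit closure as a semiclassical limit, arXiv:2004.14872.
\bibitem[Gr]{Gr} F. D. Grosshans, Algebraic homogeneous spaces and invariant theory, Lecture Notes in Math. 1673, Springer, 1997.
\bibitem[GS]{GS} V. Guillemin, R. Sjamaar, Convexity theorems for varieties invariant under a Borel subgroup, Pure Appl. Math. Q. 2 (2006), 637--653.
\bibitem[Ha]{Ha} D. Had\v{z}iev, Some questions in the theory of vector invariants, Math. USSR Sbornik 1 (1967), 383--396.
\bibitem[HM]{HM} R. L. Hudson, G. R. Moody, Locally normal symmetric states and an analogue of de Finetti's theorem, Z. Wahrsch. Verw. Gebiete 33 (1976), 343--351.
\bibitem[K]{K} V. G. Kac, Infinite dimensional Lie algebras, third edition, Cambridge University Press, 1990.
\bibitem[KP1]{KP1} V. G. Kac, D. H. Peterson, Infinite flag varieties and conjugacy theorems, Proc. Nat. Acad. Sci. USA 80 (1983), 1778--1782.
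\bibitem[KP2]{KP2} V. G. Kac, D. H. Peterson, Regular functions on certain infinite-dimensional groups, Progress in Math. 36, Birkh\"auser, 1983, 141--166.
\bibitem[KP3]{KP3} V. G. Kac, D. H. Peterson, Unitary structure in representations of infinite-dimensional groups and a convexity theorem, Invent. Math. 76 (1984), 1--14.
\bibitem[KP4]{KP4} V. G. Kac, D. H. Peterson, On geometric invariant theory for infinite-dimensional groups, Lecture Notes in Math. 1271, Springer, 1987, 109--142.
\bibitem[KN]{KN} G. Kempf, L. Ness, The length of vectors in representation spaces, Lecture Notes in Math. 732, Springer, 1979, 233--243.
\bibitem[KW]{KW} M. Keyl, R. F. Werner, Estimating the spectrum of a density operator, Phys. Rev. A 64 (2001), 052311.
\bibitem[LNR]{LNR} M. Lewin, P. T. Nam, N. Rougerie, Derivation of Hartree's theory for generic mean-field Bose systems, Adv. Math. 254 (2014), 570--621.
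\bibitem[M1]{M1} C. Mokler, An analogue of a reductive algebraic monoid whose unit group is a Kac-Moody group, Mem. Amer. Math. Soc. 174 (2005), no. 823.
\bibitem[M2]{M2} C. Mokler, Extending the Bruhat order and the length function from the Weyl group to the Weyl monoid, arXiv preprint, March 2003.
\bibitem[M3]{M3} C. Mokler, Integrating infinite-dimensional Lie algebras by a Tannaka reconstruction (Part II), arXiv:math/0409071.
\bibitem[Mo]{Mo} G. D. Mostow, Some new decomposition theorems for semi-simple groups, Mem. Amer. Math. Soc. 14 (1955), 31--54.
\bibitem[PRV]{PRV} K. R. Parthasarathy, R. Ranga Rao, V. S. Varadarajan, Representations of complex semi-simple Lie groups and Lie algebras, Ann. of Math. 85 (1967), 383--429.
\bibitem[Sa]{Sa} N. Saavedra Rivano, Cat\'egories tannakiennes, Lecture Notes in Math. 265, Springer, 1972.
\bibitem[St]{St} E. St\o rmer, Symmetric states of infinite tensor products of $C^*$-algebras, J. Funct. Anal. 3 (1969), 48--68.
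\end{thebibliography}
\end{document}
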